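\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title[Existence of CPA-structures]{Existence and classification of commutative post-Lie algebra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


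\begin{abstract}
We show that a Lie algebra $\Lg$ of any dimension, over a field of characteristic different from $2$, admits
only the trivial CPA-structure (commutative post-Lie algebra structure) if and only if $\Lg$ is perfect, or both
$\Lg$ and $[\Lg,\Lg]$ have trivial center. Over infinite fields we classify the CPA-structures on all
finite-dimensional Lie algebras with trivial center. Furthermore we answer a question of Bre\v{s}ar and Zhao by
showing that no simple Lie algebra has a nonzero symmetric biderivation, and we prove a conjecture of Burde,
Dekimpe and Moens on free-nilpotent Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras go back to Vallette's work on Koszul operads \cite{VAL}. They also describe affine actions on
Lie groups \cite{BDV}, and this has led to the question which Lie algebras carry such structures, and how many.
Burde and Dekimpe \cite{BD} singled out the {\em commutative} structures, or CPA-structures. Burde and Moens
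\cite{BM} proved that a finite-dimensional complex perfect Lie algebra has only the trivial one. They also asked
for the converse, and found that it holds for solvable Lie algebras but fails for a Lie algebra of dimension $6$.
Their theorem has since been extended in two directions. First, after results on loop algebras \cite{BUZ} and on
modular Lie algebras \cite{BM2}, Abdelwahab, Abdurasulov and Kaygorodov \cite{AAK} proved it for complex perfect
Lie algebras of any dimension. Secondly, one may drop the nonlinear axiom of a CPA-structure, and is then left with
a {\em symmetric biderivation}. Bajo, Benayadi and Oubba \cite{BBO} showed that these vanish on
finite-dimensional perfect Lie algebras of characteristic zero. Bre\v{s}ar and Zhao \cite{BRZ} asked whether a
simple Lie algebra of characteristic different from $2$ can have a nonzero symmetric biderivation. Several
classes of simple Lie algebras were excluded in \cite{CYZ}.

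The main result of this article settles the existence question for all Lie algebras. In any dimension and any
characteristic different from $2$, a Lie algebra $\Lg$ admits a non-trivial CPA-structure {\em if and only if}
$\Lg$ is not perfect and the centralizer of $[\Lg,\Lg]$ is nonzero, see Theorem \ref{main}. The perfect case is
known by the above, and the required constructions are adapted from \cite{BM}. What is new is that the vanishing
of the centralizer is a second obstruction, and that there is no other.

In section $2$ we show that the standard polynomial of degree $3$ annihilates the values of any symmetric
biderivation.

In section $3$ we prove that $[[\Lg,\Lg],\Lg\cdot\Lg]$ is central for every CPA-structure, see Theorem
\ref{central}, and deduce the main result.

In section $4$ we answer the question of Bre\v{s}ar and Zhao in the negative, see Corollary \ref{simple}. We also
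show that every symmetric biderivation on a perfect Lie algebra satisfies $x\cdot(y\cdot z)=0$, and we extend the
theorem of \cite{BBO} to a criterion for all finite-dimensional Lie algebras of characteristic zero.

In section $5$ we classify the CPA-structures on finite-dimensional Lie algebras with trivial center, see Theorem
\ref{class}. The classification results of \cite{BM} need in addition that all derivations are inner.

In section $6$ we prove Conjecture $4.9$ of Burde, Dekimpe and Moens \cite{BDM}, which says that CPA-structures
on free-nilpotent Lie algebras of class at least $3$ take their values in the center.

\section{Preliminaries}

Unless stated otherwise, $K$ is a field of characteristic different from $2$, and Lie algebras and modules over
$K$ may have infinite dimension. We write $\Lg'=[\Lg,\Lg]$ and $\Lg''=[\Lg',\Lg']$, and denote the center of $\Lg$
by $Z(\Lg)$. The centralizer
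\[
C(\Lg)=\{x\in\Lg\mid [x,\Lg']=0\}
\]
is an ideal of $\Lg$ containing $Z(\Lg)$, and we have $[\Lg,C(\Lg)]\subseteq C(\Lg)\cap\Lg'=Z(\Lg')$. Hence
$C(\Lg)=0$ if and only if $Z(\Lg)=Z(\Lg')=0$. The following definition is from \cite{BD}.

\begin{defi}
A {\em CPA-structure} on $\Lg$ is a bilinear product $x\cdot y$ on $\Lg$ such that
\begin{align}
x\cdot y & = y\cdot x, \label{c1}\\
[x,y]\cdot z & = x\cdot(y\cdot z)-y\cdot(x\cdot z), \label{c2}\\
x\cdot[y,z] & = [x\cdot y,z]+[y,x\cdot z] \label{c3}
\end{align}
for all $x,y,z\in\Lg$. It is {\em trivial} if $\Lg\cdot\Lg=0$.
\end{defi}

Here products of subspaces denote linear spans. We put $L(x)(y)=x\cdot y$. Then \eqref{c2} says that $L$ is a
representation of $\Lg$, and \eqref{c3} says that every $L(x)$ is a derivation.

\begin{defi}
Let $\rho\colon\Lg\ra\End(V)$ be a representation. A {\em symmetric biderivation with values in $V$} is a
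symmetric bilinear map $\de\colon\Lg\times\Lg\ra V$ such that
\begin{equation}\label{bid}
\de([x,y],z)=\rho(x)\de(y,z)-\rho(y)\de(x,z)
\end{equation}
for all $x,y,z\in\Lg$. For $\rho=\ad$ we speak of a symmetric biderivation {\em on} $\Lg$.
\end{defi}

So the symmetric biderivations on $\Lg$ are the products satisfying \eqref{c1} and \eqref{c3}. A CPA-structure is
a symmetric biderivation in two ways, for $\rho=\ad$ and for $\rho=L$. We will use both. In what follows $\cyc$
denotes the sum over the cyclic permutations of $x,y,z$.

\begin{lem}\label{cyclic}
Every symmetric biderivation $\de$ with values in a module satisfies
\begin{align}
\cyc\de([x,y],z) & = 0, \label{J}\\
\cyc\rho([x,y])\de(z,w) & = 0 \label{K}
\end{align}
for all $x,y,z,w\in\Lg$.
\end{lem}

\begin{proof}
Denote the left-hand side of \eqref{J} by $J(x,y,z)$. It vanishes, because in the cyclic sum of \eqref{bid} the
terms on the right cancel in pairs. For $u\in\Lg$ we have by \eqref{bid}
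\begin{align*}
\rho(w)\de(u,z) & = \rho(u)\de(w,z)+\de([w,u],z),\\
\rho(w)\de(z,u) & = \rho(z)\de(u,w)+\de([w,z],u)\\
 & = \rho(u)\de(z,w)+\de([z,u],w)+\de([w,z],u).
\end{align*}
Add these two equations, put $u=[x,y]$ and take the cyclic sum. The left-hand side becomes
$2\rho(w)J(x,y,z)=0$. The terms $\de([z,u],w)$ add up to zero by the Jacobi identity. The terms
$\de([w,u],z)+\de(u,[w,z])$ add up to
\[
J([w,x],y,z)+J(x,[w,y],z)+J(x,y,[w,z])=0.
\]
What remains is twice the left-hand side of \eqref{K}.
\end{proof}

\begin{prop}\label{standard}
Let $\de$ be a symmetric biderivation with values in $V$. Then all operators
\[
S(x,y,z)=\cyc\rho([x,y])\rho(z)
\]
vanish on the submodule generated by the values of $\de$.
\end{prop}

\begin{proof}
Apply $\rho(u)$ to \eqref{K} and use $\rho(u)\de(z,w)=\rho(z)\de(u,w)+\de([u,z],w)$. This gives
\[
0=S(x,y,z)\de(u,w)+\cyc\Bigl(\rho([u,[x,y]])\de(z,w)+\rho([x,y])\de([u,z],w)\Bigr).
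\]
The last sum vanishes by \eqref{K} for the three triples $([u,x],y,z)$, $(x,[u,y],z)$ and $(x,y,[u,z])$. So the
values of $\de$ lie in the common kernel of all $S(x,y,z)$. This kernel is a submodule, since
\[
[\rho(u),S(x,y,z)]=S([u,x],y,z)+S(x,[u,y],z)+S(x,y,[u,z]). \qedhere
\]
\end{proof}

\section{CPA-structures on arbitrary Lie algebras}

In the next two proofs we abbreviate $x\cdot y$ by $xy$. We begin with an identity from Proposition $3$ of
\cite{AAK}, for which Lemma \ref{cyclic} gives a short proof.

\begin{lem}\label{aak}
Every CPA-structure on $\Lg$ satisfies $\Lg'\cdot(\Lg\cdot\Lg)=0$.
\end{lem}

\begin{proof}
We expand $z([x,y]w)$ once by \eqref{c2}, and once by \eqref{c3} followed by \eqref{c2}:
\begin{align*}
z([x,y]w) & = z(x(yw))-z(y(xw)),\\
z([x,y]w) & = z[x,yw]-z[y,xw]\\
 & = x(z(yw))-y(z(xw))-(xz)(yw)+(yz)(xw).
\end{align*}
Taking the difference and using \eqref{c2} we obtain
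\[
[z,x](yw)+[y,z](xw)+(xz)(yw)-(yz)(xw)=0.
\]
By \eqref{K} for $\rho=L$ this means $[x,y](zw)=(xz)(yw)-(yz)(xw)$. The left-hand side is symmetric in $z,w$ and
the right-hand side is skew-symmetric. Hence both are zero.
\end{proof}

The main step is the following result on the Lie brackets of products.

\begin{thm}\label{central}
Every CPA-structure on $\Lg$ satisfies
\[
[\Lg',\Lg\cdot\Lg]\subseteq[\Lg\cdot\Lg,\Lg\cdot\Lg]\subseteq Z(\Lg).
\]
In particular, if $Z(\Lg)=0$, then $\Lg\cdot\Lg\subseteq C(\Lg)$.
\end{thm}

\begin{proof}
Put $P=\Lg\cdot\Lg$. By \eqref{c1} and \eqref{c2} we have $(xy)z=x(yz)-y[x,z]$, i.e.,
\[
L(xy)=L(x)L(y)-L(y)\ad(x).
\]
Any two derivations $D,E$ of $\Lg$ satisfy
\[
DE[z,w]-[DEz,w]-[z,DEw]=[Dz,Ew]+[Ez,Dw].
\]
Since $L(xy)$ is a derivation, the right-hand side is the same for the pairs $(L(x),L(y))$ and $(L(y),\ad(x))$.
Together with \eqref{K} for $\rho=\ad$ this yields
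\begin{equation}\label{X}
[xz,yw]+[yz,xw]=[[w,x],zy]+[[x,z],wy]=[[w,z],xy],
\end{equation}
which proves the first inclusion.

Now let $x\in\Lg$, $c\in\Lg'$ and $p\in P$. We have $xc\in\Lg'$ by \eqref{c3}. So \eqref{c2} and Lemma \ref{aak}
give
\[
c[x,p]=x(pc)-p(xc)=0,\qquad x[c,p]=c(px)-p(cx)=0.
\]
By \eqref{c3} these equations read $[cx,p]+[x,cp]=0$ and $[xc,p]+[c,xp]=0$. Since $cp=0$ we obtain
\begin{equation}\label{aux}
[\Lg\cdot\Lg',P]=0,\qquad [\Lg',\Lg\cdot P]=0.
\end{equation}
We claim that
\[
T(u,a,b,x,y)=[[u,ab],xy]
\]
is symmetric in all five arguments. It is clearly symmetric in $a,b$ and in $x,y$. It is symmetric in $u,a$ by
\eqref{aux}, because $[u,ab]-[a,ub]=[u,a]b$ lies in $\Lg\cdot\Lg'$. Finally, for $p=ab$ identity \eqref{K} gives
\[
[[u,p],xy]+[[p,x],uy]+[[x,u],py]=0.
\]
The last term is zero by \eqref{aux}, so that $T$ is symmetric in $u,x$. These four transpositions generate the
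symmetric group, and the claim follows. Hence
\[
[u,[ab,xy]]=T(u,a,b,x,y)-T(u,x,y,a,b)=0,
\]
i.e., $[P,P]\subseteq Z(\Lg)$.
\end{proof}

\begin{rem}
Taking $z\in\Lg'$ in \eqref{X} and using \eqref{aux} we also obtain $[[\Lg,\Lg'],\Lg\cdot\Lg]=0$. This identity
was found by computer in \cite{AAK}, where it is stated without proof.
\end{rem}

We come to the main result.

\begin{thm}\label{main}
A Lie algebra $\Lg$ admits a non-trivial CPA-structure if and only if $\Lg\neq\Lg'$ and $C(\Lg)\neq 0$.
Equivalently, all CPA-structures on $\Lg$ are trivial if and only if $\Lg$ is perfect or $Z(\Lg)=Z(\Lg')=0$.
\end{thm}

\begin{proof}
Consider a CPA-structure on $\Lg$. If $\Lg=\Lg'$, then $\Lg\cdot(\Lg\cdot\Lg)=0$ by Lemma \ref{aak}, and hence
$\Lg\cdot\Lg=\Lg'\cdot\Lg=0$ by \eqref{c2}. If $C(\Lg)=0$, then also $Z(\Lg)=0$, and Theorem \ref{central} gives
$\Lg\cdot\Lg\subseteq C(\Lg)=0$.

Conversely let $\Lg\neq\Lg'$ and $C(\Lg)\neq 0$. We follow the constructions in sections $3$ and $4$ of \cite{BM}.
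Suppose first that there is a nonzero $z\in Z(\Lg)$. Choose a linear form $\la\neq 0$ on $\Lg$ with
$\la(\Lg')=0$, and put $x\cdot y=\la(x)\la(y)z$. This product is commutative and nonzero, and both sides of
\eqref{c2} and of \eqref{c3} vanish.

Now suppose that $Z(\Lg)=0$. Choose a nonzero $z\in C(\Lg)$ and put $x\cdot y=[x,[y,z]]$. This product is nonzero
since $Z(\Lg)=0$, and commutative since $[[x,y],z]=0$. Therefore $L(x)=-\ad([x,z])$, which is a derivation. The
elements $[x,z]$ lie in the abelian ideal $Z(\Lg')$, and they vanish for $x\in\Lg'$. Hence
$[L(x),L(y)]=0=L([x,y])$, which is \eqref{c2}.
\end{proof}

\begin{ex}
In characteristic zero, the non-perfect Lie algebra $\mathfrak{gl}_n(K)\ltimes K^n$ has only the trivial
CPA-structure for all $n\ge 2$.
\end{ex}

Indeed, both this algebra and its derived algebra $\mathfrak{sl}_n(K)\ltimes K^n$ have trivial center. For $n=2$
this is the $6$-dimensional example of \cite{BM}.

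\begin{rem}
The assumption on the characteristic is necessary. In characteristic $2$ the Lie bracket itself satisfies
\eqref{c1}, \eqref{c2} and \eqref{c3}. Using the product $\la(x)\la(y)z$ in the abelian case, we see that there
every nonzero Lie algebra admits a non-trivial CPA-structure.
\end{rem}

\section{Symmetric biderivations on simple and perfect Lie algebras}

In this section we do not assume \eqref{c2}. For a symmetric biderivation $x\cdot y$ on $\Lg$ we denote by $\Lm$
the Lie ideal generated by $\Lg\cdot\Lg$.

\begin{thm}\label{metab}
Every symmetric biderivation on a Lie algebra $\Lg$ satisfies $[\Lg',[\Lm,\Lm]]=0$. In particular, $\Lm$ is
metabelian.
\end{thm}

\begin{proof}
Let $x,y\in\Lg$ and $m,n\in\Lm$. By Proposition \ref{standard} for $\rho=\ad$ we have
\[
0=S(x,y,m)n=[[x,y],[m,n]]+[[y,m],[x,n]]+[[m,x],[y,n]].
\]
Interchanging $m$ and $n$ changes the sign of the first term and interchanges the other two. Hence
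$2[[x,y],[m,n]]=0$.
\end{proof}

This answers the question of Bre\v{s}ar and Zhao \cite{BRZ}.

\begin{cor}\label{simple}
Suppose that $\Lg$ has no nonzero abelian ideal, for example that $\Lg$ is simple. Then every symmetric
biderivation on $\Lg$ is zero.
\end{cor}

\begin{proof}
The ideal $[\Lm,\Lm]$ is abelian, hence zero. So $\Lm$ is an abelian ideal, hence zero.
\end{proof}

The next result shows that on a perfect Lie algebra the linear axioms alone force the right-hand side of
\eqref{c2} to vanish. So it contains the triviality theorems of \cite{BM} and \cite{AAK} for perfect Lie algebras.

\begin{thm}\label{perfect}
Every symmetric biderivation on a perfect Lie algebra $\Lg$ satisfies $\Lm\cdot\Lg=0$ and $[\Lm,\Lm]=0$. In
particular, $x\cdot(y\cdot z)=0$ for all $x,y,z\in\Lg$.
\end{thm}

\begin{proof}
By Theorem \ref{metab} we have $[\Lm,\Lm]\subseteq Z(\Lg)$. For $m\in\Lm$ identity \eqref{K} gives
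\[
[[x,y],m\cdot w]=-[[y,m],x\cdot w]-[[m,x],y\cdot w]\in[\Lm,\Lm].
\]
Hence $[\Lg,m\cdot w]\subseteq Z(\Lg)$. By the Jacobi identity $m\cdot w$ then commutes with $\Lg'=\Lg$. Now
\eqref{c3} yields $m\cdot[x,y]=0$, so that $\Lm\cdot\Lg=0$. It follows that
\[
[m,x\cdot y]=x\cdot[m,y]-[x\cdot m,y]=0.
\]
So the centralizer of $\Lm$ is an ideal containing $\Lg\cdot\Lg$, and therefore contains $\Lm$.
\end{proof}

In finite dimension and characteristic zero, Theorem \ref{main} remains true without \eqref{c2}. For perfect Lie
algebras this is the theorem of \cite{BBO}.

\begin{prop}\label{findim}
A finite-dimensional Lie algebra $\Lg$ of characteristic zero admits a nonzero symmetric biderivation if and only
if $\Lg\neq\Lg'$ and $C(\Lg)\neq 0$.
\end{prop}

\begin{proof}
The conditions are sufficient by Theorem \ref{main}. Conversely let $\Lm\neq 0$. We may assume that $K$ is
algebraically closed. For an $\mathfrak{sl}_2$-triple $(e,f,h)$ in $\Lg$, the operator $S(e,f,h)$ is the action
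of the Casimir element $h^2+2fe+2ef$. It vanishes on $\Lm$ by Proposition \ref{standard}, so that the triple acts
trivially on $\Lm$. A Levi subalgebra is generated by such triples. Hence the image of $\Lg$ in $\End(\Lm)$ is
solvable. By Lie's theorem there is a common eigenvector in $\Lm$, and it lies in $C(\Lg)$. If $\Lg$ were perfect,
the image would be zero, and \eqref{c3} would give $\Lg\cdot\Lg=\Lg\cdot\Lg'=0$.
\end{proof}

In general, however, the conclusion of Theorem \ref{perfect} cannot be improved to $\Lm=0$. We use a construction
related to examples in \cite{BRZ} and \cite{DZ}. Let $R$ be a commutative associative algebra with a derivation
$\partial$. Denote by $W(R)$ the space $R$ with the Lie bracket $[a,b]=a\partial(b)-\partial(a)b$. It acts on $R$
by $\rho(a)=a\partial$. Because of
\begin{equation}\label{witt}
a\partial(bc)-b\partial(ac)=[a,b]c,
\end{equation}
the multiplication of $R$ is a symmetric biderivation of $W(R)$ with values in $R$.

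\begin{ex}
Let $R=K[t]$ in characteristic zero, and $R=K[t]/(t^p)$ in characteristic $p>2$, with $\partial=d/dt$. Then
$\Lg=W(R)\ltimes R$ is perfect, and $(a,r)\cdot(b,s)=(0,ab)$ is a nonzero symmetric biderivation on $\Lg$.
\end{ex}

Indeed, the Witt algebra $W(R)$ is perfect, and we have $\rho(a)t=a$ for all $a\in R$. So both assumptions in
Proposition \ref{findim} are needed. With results of Dzhumadil'daev--Zusmanovich and Razmyslov we can say which
finitely generated perfect Lie algebras may take the place of $W(R)$ here.

\begin{prop}
Let $\Lg$ be a finitely generated perfect Lie algebra of characteristic different from $2$ and $3$. Then $\Lg$ has
a nonzero symmetric biderivation with values in some module if and only if $\Lg\otimes_KF$ has a subalgebra of
codimension one for some field extension $F$ of $K$.
\end{prop}

\begin{proof}
Let $\de\neq 0$ be such a biderivation. Composing it with a suitable linear form, we obtain a nonzero symmetric
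bilinear form satisfying \eqref{J}. By Lemma $2.1$ of \cite{DZ}, a Lie algebra with such a form has a nonzero
quotient satisfying the standard identity
\[
\sum_{\sigma\in S_4}{\rm sgn}(\sigma)\ad(x_{\sigma(1)})\cdots\ad(x_{\sigma(4)})=0.
\]
This quotient is finitely generated and perfect, so it maps onto a simple Lie algebra $\Ls$. By Proposition $46.1$
of \cite{RAZ}, if a simple Lie algebra $\Ls$ with centroid $\Gamma$ satisfies this identity, then
$\Ls\otimes_{\Gamma}F$ has a subalgebra of codimension one for some field extension $F$ of $\Gamma$; see also the
proof of Theorem $2.3$ in \cite{DZ}. We take its preimage in $\Lg\otimes_KF$.

Conversely let $\xi$ be a linear form on $\Lg\otimes_KF$ whose kernel is a subalgebra, and let $\xi(e)=1$. Since
$\xi$ vanishes on $[x-\xi(x)e,y-\xi(y)e]$, we have
\[
\xi([x,y])=\xi(x)\xi([e,y])-\xi([e,x])\xi(y).
\]
Let $R$ be the algebra of formal series $\sum_{n\ge0}r_nt^{(n)}$ over $F$, with
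$t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$, $\partial t^{(0)}=0$ and $\partial t^{(n+1)}=t^{(n)}$. By the above
formula and the Leibniz rule for $\ad(e)^n$, the map
\[
x\mapsto a_x=\sum_{n\ge 0}\xi(\ad(e)^nx)\,t^{(n)}
\]
is a homomorphism $\Lg\ra W(R)$. By \eqref{witt}, $\de(x,y)=a_xa_y$ is a symmetric biderivation with values in
$R$. It is nonzero, since its constant term is $\xi(x)\xi(y)$.
\end{proof}

\section{CPA-structures on Lie algebras with trivial center}

The CPA-structures on an abelian Lie algebra are all commutative associative products, so that a classification
needs some condition on the center. In this section we write $C=C(\Lg)$. The operators $\ad(x)_{\mid C}$ commute
with each other, because $\Lg'$ acts trivially on $C$.

\begin{lem}\label{generic}
Let $\Lg$ be a finite-dimensional Lie algebra with trivial center over an infinite field. Then there is an
$h\in\Lg$ such that $\ad(h)$ restricts to a bijection of $C$.
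\end{lem}

\begin{proof}
The space $C\otimes_K\ov{K}$ is a sum of generalized weight spaces for finitely many $K$-linear maps
$\la_i\colon\Lg\ra\ov{K}$. Each of these spaces contains a common eigenvector, so $Z(\Lg)=0$ implies
$\la_i\neq 0$. Since $K$ is infinite, we can choose $h$ outside the kernels of all $\la_i$.
\end{proof}

From now on let $\Lg$ be any Lie algebra with such an element $h$. Then we have $Z(\Lg)=0$ and
$C=[h,C]=Z(\Lg')$. Denote by $H\in\End(C)$ the inverse of $\ad(h)_{\mid C}$. It commutes with the action of
$\Lg$. We write $x^*=[h,x]$ for $x\in\Lg$.

\begin{lem}\label{der}
\begin{itemize}
\item[$(1)$] A derivation $D\colon\Lg\ra C$ restricts to a $\Lg$-module homomorphism on $\Lg'$. If it vanishes on
$Kh+\Lg'$, then $D=0$.
\item[$(2)$] For every $\Lg$-module homomorphism $\psi\colon\Lg'\ra C$ the map $y\mapsto H\psi(y^*)$ is a
derivation $\Lg\ra C$.
\end{itemize}
\end{lem}

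\begin{proof}
For $a\in\Lg'$ we have $D[x,a]=[Dx,a]+[x,Da]=[x,Da]$. Furthermore $[h,Dx]=D[h,x]+[x,Dh]$ for all $x\in\Lg$. This
shows $(1)$. Part $(2)$ follows by applying $H\psi$ to the equation $[x,y]^*=[x,y^*]-[y,x^*]$.
\end{proof}

\begin{defi}
A {\em triple} $(z,\theta,\be)$ for $\Lg$ consists of an element $z\in C$, a $\Lg$-module homomorphism
$\theta\colon\Lg'\ra C$, and a symmetric bilinear map $\be\colon\Lg'\times\Lg'\ra C$ with
$\be([x,a],b)=[x,\be(a,b)]$ for all $x\in\Lg$ and $a,b\in\Lg'$. It is called {\em admissible} if, with
$Y=\theta(\Lg')$, we have
\[
\theta^2=\theta,\qquad \be(\Lg',\Lg')\subseteq Y,\qquad \be(Kz+Y,\Lg')=0.
\]
\end{defi}

\begin{thm}\label{class}
Suppose that $\ad(h)$ restricts to a bijection of $C(\Lg)$ for some $h\in\Lg$. Then the CPA-structures on $\Lg$
correspond bijectively to the admissible triples $(z,\theta,\be)$, by
\begin{equation}\label{formula}
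x\cdot y=[x,[y,z]]+H[x,\theta(y^*)]+H[y,\theta(x^*)]+H^2\be(x^*,y^*).
\end{equation}
This applies to every finite-dimensional Lie algebra with trivial center over an infinite field.
\end{thm}

\begin{proof}
We first show that \eqref{formula} gives a bijection between all triples and the symmetric biderivations with
values in $C$. The product \eqref{formula} is commutative. As functions of $y$, its first and third terms are inner
derivations. The other two are derivations by Lemma \ref{der}, applied to $\psi=\ad(x)\theta$ and
$\psi=H\be(x^*,-)$. For $a\in\Lg'$ the formula reduces to
\begin{equation}\label{ax}
a\cdot x=[x,\theta(a)]+H\be(a,x^*).
\end{equation}
Hence the triple is recovered from the product by
\begin{equation}\label{recover}
z=H^2(h\cdot h),\qquad \theta(a)=H(h\cdot a),\qquad \be(a,b)=a\cdot b.
\end{equation}
Conversely, for any symmetric biderivation with values in $C$, the equations \eqref{recover} define a triple by
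Lemma \ref{der}. The associated product \eqref{formula} agrees with the given one if both arguments lie in
$Kh+\Lg'$. Applying Lemma \ref{der} to each argument in turn, we see that the two products are equal.

It remains to study \eqref{c2}. The subspace $U=\{u\in C\mid\be(u,\Lg')=0\}$ is invariant under $\Lg$ and $H$.
Also $\theta$ commutes with $H$ on $C$. Suppose that $\Lg\cdot\Lg\subseteq U$. Then \eqref{ax} gives
$x\cdot p=\theta([x,p])$ for all $p\in\Lg\cdot\Lg$, so that
\[
x\cdot(y\cdot w)-y\cdot(x\cdot w)=\theta([x,y\cdot w]-[y,x\cdot w])=\theta([x,y]\cdot w).
\]
So in this case \eqref{c2} holds if and only if $\theta$ is the identity on $\Lg'\cdot\Lg$.

If the triple is admissible, then $Kz+Y\subseteq U$, and $Y$ is the space of fixed points of $\theta$ in $C$. It
is invariant under $\Lg$ and $H$. Hence \eqref{formula} gives $\Lg\cdot\Lg\subseteq U$, and \eqref{ax} gives
$\Lg'\cdot\Lg\subseteq Y$. So the product is a CPA-structure.

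Conversely, a CPA-structure has its values in $C$ by Theorem \ref{central}, and hence comes from a triple. By
Lemma \ref{aak} we have $\Lg\cdot\Lg\subseteq U$. Therefore $\theta$ is the identity on $\Lg'\cdot\Lg$. Now
\eqref{recover} shows that $z$ and all $\theta(a)$ lie in $U$, and that $\theta$ fixes all $\theta(a)$ and all
$\be(a,b)$. So the triple is admissible. The last statement is Lemma \ref{generic}.
\end{proof}

\begin{cor}
Suppose in addition that $Z(\Lg')\subseteq\Lg''$. Then the CPA-structures on $\Lg$ correspond bijectively to the
elements $z\in Z(\Lg')$, by $x\cdot y=[x,[y,z]]$.
\end{cor}

\begin{proof}
We have $\theta([a,b])=[a,\theta(b)]=0$ for all $a,b\in\Lg'$. So $\theta$ vanishes on $\Lg''\supseteq C$. For an
admissible triple this gives $\theta=\theta^2=0$, and then $\be=0$.
\end{proof}

This includes the classification in \cite{BM} for a parabolic subalgebra $\Lg$ of a complex simple Lie algebra of
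rank at least $2$. In that case $\Lg'$ contains all positive root spaces, so that $Z(\Lg')$ lies in the highest
root space, and hence in $\Lg''$. In general $\theta$ and $\be$ do occur.

\begin{ex}
Let $\Lg$ have the basis $(h,u,v)$ with $[h,u]=u$, $[h,v]=v$ and $[u,v]=0$. Then $h\cdot v=v\cdot h=u\cdot u=v$,
with all other products of basis vectors zero, is a CPA-structure.
\end{ex}

Indeed, take $z=0$, let $\theta$ be the projection onto $Kv$ along $Ku$, and let $\be(u,u)=v$. This is the algebra
${\rm P}_{16}$ in the $3$-dimensional classification of \cite{AAK}.

\section{CPA-structures on free-nilpotent Lie algebras}

In this section $K$ has characteristic zero. Let $\Lf=F_{n,c}$ be the free-nilpotent Lie algebra of class $c$ on
$n\ge 2$ generators $x_1,\ldots,x_n$. Denote its lower central series by $\Lf=\Lf^1\supseteq\Lf^2\supseteq\cdots$,
so that $Z(\Lf)=\Lf^c$. A CPA-structure is called {\em central} if $\Lf\cdot\Lf\subseteq Z(\Lf)$. It was
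conjectured in \cite{BDM} that all CPA-structures on $F_{n,c}$ are central for $c\ge 3$. This was shown there for
$n=3$, and for $n=2$ with $c\le 10$. The induction on $c$ given there lacks the base case for $n\ge 4$, and the
following lemma for $n=2$. For $n\ge 3$ the lemma is Corollary $4.5$ of \cite{BDM}, which rests on \cite{RES}. Our
proof uses the well-known translation of the equation $[x,u]+[y,v]=0$ into cyclic invariance.

\begin{lem}\label{free}
Let $u_{ij}=u_{ji}$ be homogeneous elements of degree $d\ge 2$ in the free Lie algebra on $x_1,\ldots,x_n$, where
$n\ge 2$. If $[x_i,u_{jk}]=[x_j,u_{ik}]$ for all $i,j,k$, then all $u_{ij}$ are zero.
\end{lem}

\begin{proof}
Fix $i\neq j$ and put $x=x_i$, $y=x_j$, $u=u_{jj}$, $v=-u_{ij}$ and $w=u_{ii}$. In the free associative algebra
the equations for $k=j$ and $k=i$ read
\[
A:=xu+yv=ux+vy,\qquad B:=xv+yw=vx+wy.
\]
So $A$ and $B$ are invariant under the cyclic shift of words. All their words begin with $x$ or $y$, and hence
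contain no other letters. Denote by $A(N)$ and $B(N)$ the coefficients of a word $N$. We have $A(yN)=B(xN)$, since
both are the coefficient of $N$ in $v$. By cyclic invariance we obtain $A(MyN)=B(MxN)$ for all words $M,N$.
Therefore
\begin{align*}
A(MxyN) & = B(MxxN)=A(MyxN),\\
B(MxyN) & = A(MyyN)=B(MyxN).
\end{align*}
So $A$ and $B$ are symmetric tensors, and then so are $u,v,w$. In characteristic zero the symmetric tensors map
injectively to the commutative polynomial ring, whereas Lie elements of degree $d\ge 2$ map to zero. Hence
$u=v=w=0$.
\end{proof}

\begin{prop}\label{base}
Every CPA-structure on $F_{n,3}$ with $n\ge 2$ is central.
\end{prop}

\begin{proof}
The case $n=2$ is Example $3.11$ of \cite{BDM}, so let $n\ge 3$. Write $\Lf=V\oplus\Lambda^2V\oplus\Lf^3$, where
$V$ is spanned by the generators. The bracket maps $V\otimes\Lambda^2V$ onto $\Lf^3$. Its kernel is the space of
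alternating tensors, which is spanned by the elements $\cyc z\otimes(x\wedge y)$.

Let $x,y,z\in V$ be linearly independent and $w\in V$. Denote the projection onto $V$ by a bar. By \eqref{K} the
tensor $\cyc\ov{z\cdot w}\otimes(x\wedge y)$ is alternating. Its last two factors involve only $x,y,z$, so it is
a multiple of $\cyc z\otimes(x\wedge y)$. Hence $\ov{z\cdot w}\in Kz$ for all $z,w\in V$. By commutativity we get
$\ov{z\cdot w}=0$ for linearly independent $z,w$, and then for all $z,w\in V$ by bilinearity. Since all $L(x)$ are
derivations, it follows that $\Lf\cdot\Lf^k\subseteq\Lf^{k+1}$ for all $k\ge 1$.

Let $\mu\colon V\times V\ra\Lambda^2V$ be the component of degree $2$ of the product. Define an endomorphism
$\Delta$ of $V\otimes\Lambda^2V$ by
\[
\Delta(w\otimes(x\wedge y))=x\otimes\mu(y,w)-y\otimes\mu(x,w).
\]
Denote by $\mu_{ij}$ the coefficient of $x_i\wedge x_j$ in $\mu$. Since $\mu$ is symmetric, $\Delta$ vanishes on
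the alternating tensors, and
\[
\tr(\Delta)=\sum_{i<j}\bigl(\mu_{ij}(x_j,x_i)-\mu_{ij}(x_i,x_j)\bigr)=0.
\]
So $\Delta$ induces an endomorphism $D$ of $\Lf^3$ with trace zero. By \eqref{c3} we have $D[w,a]=w\cdot a$ for all
$w\in V$ and $a\in\Lf^2$. For $x,y,w\in V$ we obtain from \eqref{c2}
\begin{align*}
D^2[w,[x,y]] & = D([x,y\cdot w]-[y,x\cdot w])\\
 & = x\cdot(y\cdot w)-y\cdot(x\cdot w)\\
 & = D[w,[x,y]].
\end{align*}
Hence $D$ is an idempotent with trace zero, so that $D=0$. This means that the elements $u_{ij}=\mu(x_i,x_j)$
satisfy the equations of Lemma \ref{free}. So $\mu=0$, and $\Lf\cdot\Lf\subseteq\Lf^3$.
\end{proof}

The induction of \cite{BDM} now proves the conjecture.

\begin{thm}
Every CPA-structure on $F_{n,c}$ with $n\ge 2$ and $c\ge 3$ is central.
\end{thm}

\begin{proof}
By Proposition \ref{base} we may assume that $c\ge 4$. The ideal $\Lf^c$ is invariant under all derivations, so
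the product descends to $\Lf/\Lf^c=F_{n,c-1}$. By induction we have $\Lf\cdot\Lf\subseteq\Lf^{c-1}$. Then
\eqref{c3} gives $\Lf\cdot\Lf^k\subseteq\Lf^{k+c-2}$, and hence
$\Lf\cdot(\Lf\cdot\Lf)\subseteq\Lf^{2c-3}=0$. By \eqref{c2} we obtain $\Lf^2\cdot\Lf=0$, and by \eqref{c3}
\[
[x_i,x_j\cdot x_k]=[x_j,x_i\cdot x_k].
\]
These are equations of degree $c$ for the components of degree $c-1$ of the elements $x_i\cdot x_j$. So they also
hold in the free Lie algebra, and these components vanish by Lemma \ref{free}. Hence
$\Lf\cdot\Lf\subseteq\Lf^c$.
\end{proof}

\end{document}
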